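\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\las}{\operatorname{las}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\title[Obstructions of bounded order to tight designs]{Tight Spherical Designs Have No Semidefinite Obstruction of Bounded Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The classification of tight spherical $t$-designs is open exactly for $t=4,5,7$. We prove that semidefinite programming at a fixed level of the Lasserre hierarchy cannot settle any of these three cases. For each level and all sufficiently large dimensions, the Lasserre bound at the inner products of a tight design is exactly the absolute bound. In particular, it equals Gerzon's bound $n(n+1)/2$ for equiangular lines with cosine $1/\sqrt{n+2}$. We also prove that, for each $k$ and all large $m$, the moment equations for the numbers of subconfigurations with at most $k$ points of a tight $5$-design in dimension $(2m+1)^2-2$ have a solution in positive integers. Both results hold even in the dimensions in which the design is known not to exist. The proofs use maximum entropy solutions of the design equations, harmonic analysis on Stiefel manifolds, and signed designs on an indefinite lattice.
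\end{abstract}
\maketitle

\section{Introduction}
\subsection{Tight spherical designs}
A spherical $t$-design is a finite subset of the unit sphere $\Sp^{n-1}\subset\R^n$ on which each polynomial of degree at most $t$ has the same mean as on the sphere. It is \emph{tight} when its size meets the lower bound of Delsarte, Goethals, and Seidel \cite{DGS}. For $n\ge3$ and $t\ge4$, Bannai and Damerell \cite{BD} reduced the possibilities to $t\in\{4,5,7\}$ and $(t,n)=(11,24)$.

Call a set of unit vectors a \emph{$D$-code} if the inner products of distinct members lie in $D$. A tight $4$-design is a $D_4$-code of size $N_4$. For $t=5,7$, a tight $t$-design consists of a $D_t$-code of size $N_t$ and its negative. Here
\begin{align*}
D_4&=\Bigl\{\frac1{1\pm\sqrt{n+3}}\Bigr\},&
D_5&=\Bigl\{\frac{\pm1}{\sqrt{n+2}}\Bigr\},&
D_7&=\Bigl\{0,\pm\sqrt{\tfrac3{n+4}}\Bigr\},\\
N_4&=\frac{n(n+3)}2,& N_5&=\binom{n+1}2,& N_7&=\binom{n+2}3.
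\end{align*}
For $n>3$, strength $5$ requires $n=(2m+1)^2-2$, and examples are known only for $m=1,2$. Makhnev \cite{Makhnev} excluded $m=3$ by studying an associated strongly regular graph. Bannai, Munemasa, and Venkov \cite{BMV}, Nebe and Venkov \cite{NV}, and Xu \cite{Xu} excluded infinitely many even $m$ through the discriminant form of the lattice spanned by the design. Every odd $m\ge5$ is open. It is not known whether the number of tight $t$-designs is finite for any $t\in\{4,5,7\}$.

Two general methods suggest themselves for the remaining dimensions. The first is semidefinite programming. For equiangular lines it has been developed through three-point bounds \cite{BargYu}, $k$-point bounds \cite{LMOV,KaoYu}, and the Lasserre hierarchy \cite{LV,LMM}, from which the $k$-point bounds were derived by discarding constraints. Related bounds have recently excluded strongly regular graphs \cite{LiaoYu}. De Laat, Machado, and de Muinck Keizer \cite[Section~6]{LMM} raise the problem of finding better semidefinite bounds for cosine $1/a$ in dimension $a^2-2$. Any improvement there would exclude a tight $5$-design. The second method is to count small subconfigurations and look for a count that is negative or fractional.

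\subsection{Our contributions}
We do not complete the classification, and we exclude no new dimension. We prove that the first method, at any fixed order, can exclude only finitely many dimensions for each open strength. We prove the same for the second method in the case of tight $5$-designs.

Let $\mathcal I_\ell$ be the compact space of $D$-codes in $\Sp^{n-1}$ with at most $\ell$ points. Following \cite{LV,LMM}, the $\ell$-th \emph{Lasserre bound} $\las_\ell(n,D)$ is the infimum of $K(\emptyset,\emptyset)$ over the continuous positive semidefinite kernels $K$ on $\mathcal I_\ell$ such that
\begin{equation}\label{eq:las}
\sum_{\substack{J,J'\in\mathcal I_\ell\\J\cup J'=S}}K(J,J')\le
\begin{cases}-1,&|S|=1,\\0,&|S|\ge2,\end{cases}
\qquad S\in\mathcal I_{2\ell}\setminus\{\emptyset\}.
\end{equation}
It bounds the size of every $D$-code. No restriction is placed on the degree of $K$.

\begin{theorem}\label{thm:main}
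For every $\ell\ge1$ there is $n_0$ such that
\[
\las_\ell(n,D_t)=N_t\qquad\text{for all }n\ge n_0\text{ and }t\in\{4,5,7\}.
\]
\end{theorem}

The equality is exact, which is essential, since any deficit would prove nonexistence. There is also no arithmetic condition on $n$. If $\sqrt{n+2}$ is not an odd integer, then a $D_5$-code has at most $2n$ points by Neumann's theorem \cite{LS}, while the Lasserre bound is $n(n+1)/2$.

For the second result, take a tight $5$-design in dimension $(2m+1)^2-2$ and fix one of its points. Let $Y$ be the set of its nearest neighbors, and join two members of $Y$ when their inner product is negative. This is the strongly regular graph of the corresponding tight $4$-design. Let $i(H)$ be the number of its induced subgraphs isomorphic to $H$. Given an induced copy of $H$ and a set $S$ of at most four of its vertices, the design property determines the number $\lambda_m(H,S)$ of common neighbors of $S$ outside the copy; a formula is given in Section~\ref{sec:second}. Hence $i(\emptyset)=1$ and
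\begin{equation}\label{eq:count}
\sum_{H^+}|\Aut H^+|\,i(H^+)=\lambda_m(H,S)\,|\Aut H|\,i(H),
\end{equation}
where $H^+$ runs over the ways of adding to $H$ one vertex whose neighborhood contains $S$.

\begin{theorem}\label{thm:second}
For every $k$ there is $m_0$ with the following property. For each $m\ge m_0$ there are positive integers $i(H)$, indexed by the isomorphism classes of graphs with at most $k$ vertices, such that $i(\emptyset)=1$ and \eqref{eq:count} holds whenever $H$ has fewer than $k$ vertices and $|S|\le4$.
\end{theorem}

Both theorems apply to the large values of $m$ excluded in \cite{BMV,NV,Xu}. Thus neither method recovers those results at a fixed order. The two theorems are proved with different solutions, and we make no claim about arguments that combine their constraints, or about any particular small dimension.

Theorem~\ref{thm:main} is proved by constructing a pseudo-expectation, as is usual for sum-of-squares lower bounds \cite{Grigoriev,BHKKMP}. At the absolute bound the moment matrix is forced to have a large kernel, so the construction must satisfy the design equations exactly. We estimate their maximum entropy solution by a power counting similar to that in high-temperature expansions at fixed moments \cite{GY}. The proof of Theorem~\ref{thm:second} borrows the idea of signed designs from Graver and Jurkat \cite{GJ} and Wilson \cite{Wilson}, and uses an indefinite analogue of the even lattice of \cite{BMV}.

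\subsection{Organization}
Section~\ref{sec:pre} collects facts about spheres and Stiefel manifolds. Section~\ref{sec:formal} solves the design equations and estimates the solution. Theorems~\ref{thm:main} and~\ref{thm:second} are proved in Sections~\ref{sec:first} and~\ref{sec:second}. One analytic lemma is proved in the appendix.

\section{Preliminaries}\label{sec:pre}
\subsection{Notations}
We treat the strengths $2e+1$, for $e\in\{2,3\}$, together. Put $N=\binom{n+e-1}e$, and define a number $d>0$, a polynomial $Q$, its zero set $\Omega$, and a probability measure $\omega$ on $\Omega$ as follows:
\[
\begin{array}{c|c|c|c|c}
e&d^2&Q(z)&\Omega&\omega\\\hline
2&n+2&z^2-1&\{-1,1\}&(1/2,\,1/2)\\
3&(n+4)/3&z^3-z&\{-1,0,1\}&(1/6,\,2/3,\,1/6)
\end{array}
\]
Then $N\asymp d^{2e}$, and $d^2/n$ tends to the variance $\beta$ of $\omega$. Let $\Sp$ be the sphere $\ip{\bm x}{\bm x}=d$ in $\R^n$. After scaling, a $D_{2e+1}$-code is a subset of $\Sp$ with inner products in $\Omega$. Integrals over homogeneous spaces use the invariant probability measure.

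An integer $k$ is fixed, all vertex sets have at most $k$ elements, and $n$ is large in terms of $k$. Implied constants do not depend on $n$.

For a vertex set $V$, let $\Omega_V$ be the set of symmetric matrices $g=(g_{uv})_{u,v\in V}$ with diagonal entries $d$ and other entries in $\Omega$. Each is the Gram matrix of linearly independent vectors $\bm x_v\in\Sp$. Put $\omega_V(g)=\prod_{\{u,v\}}\omega(g_{uv})$. The degree and parity \emph{in $v$} of a polynomial in the $g_{uv}$ refer to its dependence on $\bm x_v$. \emph{Switching} at $v$ replaces $\bm x_v$ by $-\bm x_v$.

Until Section~\ref{sec:second}, a multigraph $F$ has no loops and has multiplicities $F_{uv}\le e-1$. Its number of edges is $|F|$, and it is \emph{even} if all its degrees are even. Put $\chi_0=1$, $\chi_1=z$, $\chi_2=z^2-\frac13$, and $\chi_F(g)=\prod\chi_{F_{uv}}(g_{uv})$. The $\chi_F$ form an orthogonal basis of $L^2(\omega_V)$. Those with $F$ even span the switching-invariant functions.

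\subsection{Spheres and Stiefel manifolds}
We use the standard formula
\begin{equation}\label{eq:wick}
\int_{\Sp}\prod_{i=1}^{2j}\ip{\bm x}{\bm\alpha_i}
=\frac{d^j}{n(n+2)\cdots(n+2j-2)}\sum_{\pi}\prod_{\{a,b\}\in\pi}\ip{\bm\alpha_a}{\bm\alpha_b},
\end{equation}
in which $\pi$ runs over the pairings of $\{1,\dots,2j\}$.

\begin{lemma}\label{lem:rep}
If $\bm y\in\Sp$ and $f$ is a polynomial of degree at most $e$ with $f(-\bm x)=(-1)^ef(\bm x)$, then $N\int_{\Sp}Q(\ip{\bm x}{\bm y})f(\bm x)=Q(d)f(\bm y)$.
\end{lemma}
\begin{proof}
On $\Sp$ we may take $f$ to be a product of $e$ linear forms. Apply \eqref{eq:wick}. By the choice of $d$, the terms that pair two factors of $f$ cancel. What remains is $f(\bm y)$ times $(n+1)d^2/(n+2)$ for $e=2$, and times $(n+1)d^3/(n+4)$ for $e=3$. Both factors equal $Q(d)$.
\end{proof}

Let $U\subseteq\R^n$ have codimension at most $k$, and let $1\le r,r'\le k$. Write $\mathrm{St}_r$ for the manifold of orthonormal frames $\bm E=(\bm e_1,\dots,\bm e_r)$ in $U$. For $a\in\{1,\dots,r\}^j$, let $\bm e_a=\bm e_{a_1}\otimes\dots\otimes\bm e_{a_j}$. Let $\bm e_a^\circ$ be its orthogonal projection to the traceless tensors in $U^{\otimes j}$, that is, those whose contractions all vanish. For $u\in L^2(\mathrm{St}_r)$ put $M_a(u)=\int u\,\bm e_a^\circ$. For $u'\in L^2(\mathrm{St}_{r'})$, let $T_{\bm\zeta}(u,u')$ be the mean of $u(\bm E)u'(\bm E')$ over the pairs with $\bm E^{\mathsf T}\bm E'=\bm\zeta$.

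\begin{lemma}\label{lem:stiefel}
The following statements hold.
\begin{enumerate}
\item[(i)] If $a$ has fixed length $j$, then $\|M_a(u)\|=O(d^{-j})\|u\|$.
\item[(ii)] For each $L$ there is $J$ such that, for $\bm\zeta=O(1/d)$,
\[
T_{\bm\zeta}(u,u')=\sum_{j\le J}d^j\sum_{a,b}c_{a,b}(d\bm\zeta)\ip{M_a(u)}{M_b(u')}+O(d^{-L})\|u\|\|u'\|.
\]
Here $a,b$ have length $j$, and the $c_{a,b}$ are polynomials of degree at most $j$ with bounded coefficients, independent of $u,u'$.
\end{enumerate}
\end{lemma}
The proof is given in Appendix~\ref{app}.

\section{Formal tight designs}\label{sec:formal}
For a polynomial $P$ in the $g_{uv}$, define
\[
E_vP=N\int_{\Sp}P\,d\bm x_v-\sum_{u\in V-v}P|_{\bm x_v=\bm x_u}.
\]
By \eqref{eq:wick}, this is a polynomial in the Gram entries on $V-v$. For $\mu:\Omega_V\to\R$ write $\mu(P)=\sum_g\mu(g)P(g)$.

\begin{definition}
A \emph{formal design of order $k$} is a family of functions $\mu_V:\Omega_V\to\R$, for $|V|\le k$, invariant under relabeling and switching, such that $\mu_\emptyset=1$ and
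\begin{equation}\label{eq:design}
\mu_V(P)=\mu_{V-v}(E_vP)
\end{equation}
whenever $P$ is even and of degree at most $2e$ in $v$.
\end{definition}

An actual tight design gives a formal one: choose a random vector from each antipodal pair, and take the expected number of tuples with each Gram matrix. Call an even multigraph on $V$ \emph{reducible} if some vertex, possibly isolated, has degree at most $2e$.

\begin{lemma}\label{lem:consistent}
Suppose that a formal design of order $|V|-1$ is given. For reducible $F$, the number $\mu_{V-v}(E_v\chi_F)$ is the same for all vertices $v$ of degree at most $2e$. Any invariant $\mu_V$ for which $\mu_V(\chi_F)$ takes these values extends the formal design to order $|V|$.
\end{lemma}
\begin{proof}
Suppose that $u$ and $v$ both have degree at most $2e$. Let $E_v'$ be $E_v$ without the term $\bm x_v=\bm x_u$, and define $E'_u$ symmetrically. The polynomial $E_v'\chi_F$ is even and of degree at most $2e$ in $u$. Therefore
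\[
\mu_{V-v}(E_v\chi_F)=\mu_{V-u-v}(E_u'E_v'\chi_F)-\mu_{V-v}(\chi_F|_{\bm x_v=\bm x_u}).
\]
The operators $E'_u$ and $E_v'$ commute, and the last term is symmetric in $u,v$ by relabeling. This proves the first assertion.

Now let $P$ be as in \eqref{eq:design}. If $P$ is odd in another vertex, both sides vanish, so assume that it is even in every vertex. Division by the $Q(g_{ab})$ writes $P$ as a combination of $\chi_F$'s and terms $Q(g_{ab})P'$, all even and of degree at most $2e$ in $v$. It suffices to see that $E_v(Q(g_{ab})P')$ vanishes on $\Omega_{V-v}$. This is clear if $v\notin\{a,b\}$. If $a=v$, Lemma~\ref{lem:rep} shows that the integral cancels the term $\bm x_v=\bm x_b$, and every other term has a factor $Q(g_{ub})=0$.
\end{proof}

For an even multigraph $F$ with at least one edge, let $\delta(F)$ be the minimum of $2e$ and the positive degrees of $F$. Put $\varepsilon(F)=0$ if $F$ is connected after its isolated vertices are removed, and $\varepsilon(F)=1$ otherwise. Define
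\[
c(F)=|F|-\delta(F)+2\varepsilon(F).
\]

\begin{lemma}\label{lem:gibbs}
For large $n$ there is a formal design of order $k$ of the form
\[
\mu_V=N^{|V|}\omega_V\exp(\phi_V),\qquad \phi_V=\sum_{F\text{ even}}\phi_{V,F}\chi_F,
\]
with the following properties.
\begin{enumerate}
\item[(i)] $\phi_V=O(1/d)$.
\item[(ii)] $\phi_{V,F}-\phi_{V-v,F}=O(d^{-|F|})$ if $v$ is isolated in $F$.
\item[(iii)] $\phi_{V,F}=O(d^{-c(F)})$ if $|F|>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal O$ be the ring of functions, depending on $n$, that are polynomials in the $g_{ab}/d$ with bounded degree and bounded coefficients. A function lies in $\mathcal O$ exactly when each of its $\chi_F$-coefficients is $O(d^{-|F|})$. In particular, a function of size $O(d^{-L})$ lies in $d^{-2}\mathcal O$ if $L$ is large enough.

Taylor's theorem now gives the following rule. Let $\Phi$ be smooth near a fixed point $f^0$, and let $f=f^0+O(1/d)$ be a tuple from $\mathcal O$. Then $\Phi(f)\in\mathcal O$. Moreover, $\Phi$ preserves congruences between such tuples modulo any ideal containing $d^{-2}$.

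We use induction on $|V|$.

\emph{Step 1: construction.} Fix $v\in V$, and put $z_a=g_{va}$ for $a\in V-v$. For an even polynomial $f(z)$ of degree at most $2e$, set $m(f)=E_vf/(N-|V|+1)$. For odd $f$ set $m(f)=0$. Let $A$ denote a multiset on $V-v$ with multiplicities at most $e-1$. If $|A|=2j\le2e$, then \eqref{eq:wick} gives
\begin{equation}\label{eq:m}
m(z^A)\equiv\beta^j\sum_\pi\prod_{\{a,b\}\in\pi}\frac{g_{ab}}d
-\frac{d^{2j}}N\sum_{b\in V-v}\prod_{a\in A}\frac{g_{ab}}d\pmod{d^{-2}\mathcal O},
\end{equation}
where $\pi$ runs over the pairings of $A$. The last term belongs to $d^{-2}\mathcal O$ if $j<e$. If $j=e$, it belongs to $\mathcal O$ and is $O(1/d)$, because $A$ contains two distinct vertices. The first term is the moment of $z^A$ under the product of copies of $\omega$, up to $O(1/d)$. Hence, with $\chi_A=\prod_a\chi_{A_a}(z_a)$, the functions $m_A=m(\chi_A)$ lie in $\mathcal O$ and satisfy
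\[
m_\emptyset=1,\qquad m_A=O(1/d)\quad(A\ne\emptyset).
\]

By induction, the values prescribed in Lemma~\ref{lem:consistent}, divided by $N^{|V|}$, are therefore within $O(1/d)$ of $\omega_V(\chi_F)$. On the span of the reducible $\chi_F$, consider the map sending $\phi$ to the numbers $\omega_V(\chi_F\exp\phi)$ with $F$ reducible. Its derivative at $0$ is invertible. So there is a unique small $\phi_V$ in this span that gives the prescribed values, and $\phi_V=O(1/d)$. Uniqueness gives invariance under relabeling. We obtain a formal design satisfying (i), with $\phi_{V,F}=0$ when $F$ is not reducible.

\emph{Step 2: the conditional law of one vertex.} By \eqref{eq:design}, for each $g\in\Omega_{V-v}$ the function
\[
\frac{\mu_V(g,z)}{(N-|V|+1)\mu_{V-v}(g)}=\prod_a\omega(z_a)\cdot\exp\Bigl(\sum_{|A|\text{ even}}h_A(g)\chi_A(z)\Bigr)
\]
is a probability distribution in $z$ under which $\chi_A$ has mean $m_A(g)$ for $|A|\le2e$. If $v$ has neighborhood $A\neq\emptyset$ in $F$, then $\phi_{V,F}$ is the coefficient of $\chi_{F-v}$ in $h_A$. If $v$ is isolated and $|F|>0$, then $\phi_{V,F}-\phi_{V-v,F}$ is the coefficient of $\chi_F$ in $h_\emptyset$.

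Split $h$ into $h_{\rm lo}=(h_A)_{|A|\le2e}$ and $h_{\rm hi}=(h_A)_{|A|\ge2e+2}$. The implicit function theorem gives
\begin{equation}\label{eq:implicit}
h_{\rm lo}=\Phi(m,h_{\rm hi}),
\end{equation}
where $\Phi$ is smooth and independent of $n$. Since the $\chi_A$ are orthogonal, the derivative of $\Phi$ in $h_{\rm hi}$ vanishes at the base point corresponding to $h=0$.

\emph{Step 3: power counting.} We show by induction on $L\ge1$ that
\begin{equation}\label{eq:boot}
\phi_{V,F}=O\bigl(d^{-(|F|-\delta(F))}+d^{-L}\bigr)\qquad(|F|>0).
\end{equation}
The case $L=1$ is (i). Assume \eqref{eq:boot} for $L$. If $v$ has degree at least $2e+2$ in $F$, then $|F|-\delta(F)\ge|F-v|+2$. Hence $h_{\rm hi}=h'+O(d^{-L})$, where $h'$ has entries in $d^{-2}\mathcal O$. Between $h'$ and $h_{\rm hi}$, the derivative of $\Phi(m,\cdot)$ is $O(1/d)$. Thus, for every $v$,
\[
h_{\rm lo}=\Phi(m,h')+O(d^{-L-1}),
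\]
and $\Phi(m,h')$ has entries in $\mathcal O$. If $F$ has a vertex $v$ of degree $\delta(F)$, this gives \eqref{eq:boot} for $L+1$, since $|F-v|=|F|-\delta(F)$. If $F$ has an isolated vertex $v$, we use $h_\emptyset$ and property (iii) on $V-v$. In the remaining case $\phi_{V,F}=0$.

Taking $L$ large proves (iii) when $\varepsilon(F)=0$. It also shows that $h_{\rm hi}$ has entries in $d^{-2}\mathcal O$, and hence that $h_{\rm lo}$ has entries in $\mathcal O$. This proves (ii).

\emph{Step 4: disconnected multigraphs.} Let $\varepsilon(F)=1$. If no vertex has degree $\delta(F)$, then either $\phi_{V,F}=0$, or (iii) follows from (ii) and induction. Otherwise let $v$ have degree $\delta(F)$. Write $V-v=W\sqcup W'$, where $W+v$ is the component of $v$. Let $\mathcal J\subset\mathcal O$ be the ideal generated by $d^{-2}$ and the $g_{ab}/d$ with $a\in W$, $b\in W'$.

Let $m^W$ and $m^{W'}$ be the functionals of Step~1 for the vertex sets $W+v$ and $W'+v$. For multisets $A$ on $W$ and $A'$ on $W'$ with $|A|+|A'|\le2e$, equation \eqref{eq:m} gives
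\[
m_{A+A'}\equiv\widetilde m_{A+A'}:=m^W_Am^{W'}_{A'}\pmod{\mathcal J}.
\]
Indeed, if both multisets are nonempty, the last term of \eqref{eq:m} lies in $\mathcal J$ for all three functionals, and only pairings inside $W$ and $W'$ survive. If one is empty, the congruence is immediate. Hence $h_{\rm lo}\equiv\Phi(\widetilde m,0)\pmod{\mathcal J}$.

By uniqueness in \eqref{eq:implicit}, $\Phi(\widetilde m,0)$ describes the product of a distribution on $\Omega^W$ and one on $\Omega^{W'}$. Its entry at the neighborhood of $v$ in $F$ therefore depends only on the Gram entries within $W$. Since $F$ has an edge in $W'$, the $\chi_{F-v}$-coefficient of this entry is zero. Finally, a monomial that contains a variable joining $W$ to $W'$ can contribute to $\chi_{F-v}$ only if that variable has even exponent. Its degree is then at least $|F-v|+2$. So every element of $\mathcal J$ has $\chi_{F-v}$-coefficient $O(d^{-|F-v|-2})$. This proves (iii).
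\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:first}
We show that the formal design of Lemma~\ref{lem:gibbs} has a positive semidefinite moment form. The design equations account for the kernel of this form. On a complement, the diagonal terms dominate.

\subsection{Lemmas}
For a partition $V=B\sqcup R\sqcup R'$, an edge between $R$ and $R'$ is a \emph{cross edge}. Let $s(F)$ be the number of ends, lying in $R\cup R'$, of the edges of $F$ that are not cross edges.

\begin{lemma}\label{lem:cut}
If $F$ is even, has nonisolated vertices in both $R$ and $R'$, and has $s(F)>0$, then $c(F)>\frac e{2e+2}s(F)$.
\end{lemma}
\begin{proof}
Omit $F$ from the notation, and put $\kappa=|F|-s/2+2\varepsilon$. The assertion is equivalent to
\begin{equation}\label{eq:cut}
s>(2e+2)(\delta-\kappa).
\end{equation}
Let $\partial R$ be the number of edges leaving $R$, which is even. We have $\kappa\ge\frac12(\partial R+\partial R')+2\varepsilon\ge2$, so we may assume $\delta\ge4$. Call $R$ \emph{thin} if $\partial R<\delta$, and likewise for $R'$. If neither is thin, then $\kappa\ge\delta$ and we are done.

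Suppose that $R$ is thin and has $r$ nonisolated vertices. Then
\[
r\bigl(\delta-(e-1)(r-1)\bigr)\le\partial R\le\delta-2.
\]
For $(e,\delta)=(2,4),(3,4),(3,6)$, this forces $r\ge5,3,4$ respectively. So $R$ contributes at least $\delta r-\delta+2\ge s_0$ to $s$, where $s_0=18,10,20$ respectively. In each case $s_0>(e+1)(\delta-2)$. If both sets are thin, \eqref{eq:cut} follows from $s\ge2s_0$ and $\kappa\ge2$. If only one is thin, it follows from $s\ge s_0$ and $\kappa\ge\delta/2+1$.
\end{proof}

Take $k=2\ell$. Let $\rho_V$ be the positive $O(n)$-invariant measure on $\Sp^V$ that gives mass $\mu_V(g)$ to the tuples with Gram matrix $g$, for each $g\in\Omega_V$. Write $\rho_j$ when $V=\{1,\dots,j\}$. If $p$ is an even polynomial of degree at most $2e$ and $h\in L^1(\rho_{V-v})$, then
\begin{equation}\label{eq:vector}
\int p(\bm x_v)h\,d\rho_V=\int\Bigl(N\int_{\Sp}p-\sum_{u\ne v}p(\bm x_u)\Bigr)h\,d\rho_{V-v}.
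\end{equation}
To see this, fix the vectors other than $\bm x_v$ and average $p$ over their stabilizer. The result is a polynomial in the $g_{uv}$, to which \eqref{eq:design} applies. Taking $p=1$ shows that the marginals of $\rho_V$ are multiples of the measures of lower order.

For $f\in L^2(\rho_i)$ and $f'\in L^2(\rho_j)$, define
\begin{equation}\label{eq:form}
[f,f']=\sum_{\text{matchings}}\int f(\bm x_{B\cup R})f'(\bm x_{B\cup R'})\,d\rho_{B\cup R\cup R'}.
\end{equation}
The sum is over the partial matchings between the variables of $f$ and those of $f'$. Matched variables are identified and form $B$, and the unmatched ones form $R$ and $R'$. For each $n$, this defines a bounded symmetric bilinear form on $\mathcal H=\bigoplus_{j\le\ell}L^2(\rho_j)$.

Call $f\in L^2(\rho_V)$ \emph{primitive} if it is orthogonal to $p(\bm x_v)h$ for all $v\in V$, all even $p$ of degree at most $2e$, and all $h\in L^2(\rho_{V-v})$. For $V=\emptyset$, every constant is primitive.

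\begin{lemma}\label{lem:dense}
The primitive functions and the radical of $[\,\cdot,\cdot\,]$ together span a dense subspace of $\mathcal H$.
\end{lemma}
\begin{proof}
Let $f=p(\bm x_v)h$ and $\bar f=(N\int p-\sum_{u\ne v}p(\bm x_u))h$. In $[f,f']$, apply \eqref{eq:vector} to each term in which $v$ is unmatched. We obtain $[\bar f,f']$, minus terms in which $\bm x_v$ is replaced by an unmatched variable of $f'$. These cancel the terms in which $v$ is matched. Thus $f-\bar f$ is in the radical. Since $\bar f$ has one variable fewer, the lemma follows by induction on the number of variables.
\end{proof}

\begin{lemma}\label{lem:decay}
Let $V=B\sqcup R\sqcup R'$ with $q=|R|+|R'|\ge1$. Uniformly for primitive $f\in L^2(\rho_{B\cup R})$ and $f'\in L^2(\rho_{B\cup R'})$, we have
\[
\int ff'\,d\rho_V=o(1)\|f\|\|f'\|\qquad(n\to\infty).
\]
\end{lemma}
\begin{proof}
If $R$ or $R'$ is empty, the integral is zero by primitivity. Assume that both are nonempty. Averaging over switchings, we may take $f$ and $f'$ to be even in each vector indexed by $R\cup R'$.

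Fix $\bm x_B$, and let $\|f\|_B$ and $\|f'\|_B$ be the norms for the conditional measures relative to $\rho_B$. By the Cauchy--Schwarz inequality, it suffices to bound the conditional integral by $o(1)\|f\|_B\|f'\|_B$. A monomial in $\bm x_R$ of degree less than $(2e+2)|R|$ has degree at most $2e+1$ in some vector. So, for almost every $\bm x_B$,
\begin{equation}\label{eq:orth}
f\text{ is orthogonal to all polynomials in }\bm x_R\text{ of degree less than }(2e+2)|R|.
\end{equation}
The analogous statement holds for $f'$.

Let $\sigma$ list the Gram entries within $R$ and between $R$ and $B$. Define $\sigma'$ similarly, and let $\bm\tau$ be the matrix of cross entries. Let $U=\bm x_B^\perp$, let $\bm y_v$ be the projection of $\bm x_v/\sqrt d$ to $U$, and put
\[
\bm C=d^{-1}(g_{RR}-g_{RB}g_{BB}^{-1}g_{BR}),\qquad \bm E=(\bm y_v)_{v\in R}\,\bm C^{-1/2}.
\]
Then $\bm E$ is an orthonormal frame, and $\bm x_R$ is determined by $(\sigma,\bm E)$. With the same definitions for $R'$, the matrix $\bm\zeta=\bm E^{\mathsf T}\bm E'$ satisfies
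\[
d\bm\zeta=\bm C^{-1/2}(\bm\tau-g_{RB}g_{BB}^{-1}g_{BR'})\bm C'^{-1/2}.
\]
Set $u_\sigma=(\mu_{B\cup R}/\mu_B)f(\sigma,\cdot)$, so that $\|u_\sigma\|=O(N^{|R|/2})\|f\|_B$. Define $u'_{\sigma'}$ similarly. The conditional integral is
\begin{equation}\label{eq:cond}
\sum_{\bm\tau}\omega(\bm\tau)\sum_{\sigma,\sigma'}\exp(\psi)\,T_{\bm\zeta}(u_\sigma,u'_{\sigma'}),\qquad
\psi=\phi_V-\phi_{B\cup R}-\phi_{B\cup R'}+\phi_B.
\end{equation}

Fix $\bm\tau$. The \emph{weight} of a monomial in $(\sigma,\sigma')$ is its total degree in the vectors indexed by $R\cup R'$. By Lemma~\ref{lem:cut}, we can choose $\theta$ with $\frac e{2e+2}<\theta\le\frac12$ such that $c(F)\ge\theta s(F)$ for the finitely many $F$ covered by that lemma. Let $\mathcal A$ be the ring of functions given by polynomials in $(\sigma,\sigma')$ of bounded degree in which each monomial of weight $s$ has coefficient $O(d^{-\theta s})$.

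We claim that $\psi\in\mathcal A$. If $F$ has nonisolated vertices in both $R$ and $R'$, its coefficient is $\phi_{V,F}$, and we use Lemma~\ref{lem:gibbs} (i),(iii). For every other $F$, the coefficient is $O(d^{-|F|})$ by Lemma~\ref{lem:gibbs} (ii), and $s(F)\le2|F|$. This proves the claim. The entries of $\bm C$, $\bm C'$, and $g_{RB}g_{BB}^{-1}g_{BR'}$ also lie in $\mathcal A$, since $\theta\le\frac12$. Moreover, $\psi$, $\bm C-\bm I$, and $\bm C'-\bm I$ are $O(1/d)$. By Taylor's theorem, $\mathcal A$ contains $\exp\psi$ and the entries of $\bm C^{-1/2}$, $\bm C'^{-1/2}$, and $d\bm\zeta$.

Insert Lemma~\ref{lem:stiefel} (ii), with $L=eq+1$, into \eqref{eq:cond}. Since $N^{q/2}\asymp d^{eq}$, the error is $O(1/d)\|f\|_B\|f'\|_B$. In the main terms, express the tensors $\bm e_a^\circ$ through the corresponding traceless tensors $\bm y_a^\circ$. The coefficients are products of entries of $\bm C^{-1/2}$. We obtain a bounded number of terms
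\[
O(d^{j-\theta s})\Bigl\langle\sum_\sigma P(\sigma)\int u_\sigma\,\bm y_a^\circ,\ \sum_{\sigma'}P'(\sigma')\int u'_{\sigma'}\,\bm y_b^\circ\Bigr\rangle,
\]
where $a\in R^j$, $b\in(R')^j$, and $PP'$ is a monomial of weight $s$. By \eqref{eq:orth}, such a term is zero unless $s+2j\ge(2e+2)q$. In that case, Lemma~\ref{lem:stiefel} (i) bounds it by $\|f\|_B\|f'\|_B$ times
\[
O(d^{\,eq-j-\theta s})=O(d^{\,eq-\theta(s+2j)})=O(d^{-q((2e+2)\theta-e)})=o(1).\qedhere
\]
\end{proof}

\subsection{The value of the hierarchy}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is the linear programming bound, which we recall. For $t=2e+1$, put $P(z)=z^{e-2}Q(z)$. By Lemma~\ref{lem:rep}, $Q(\ip{\bm x}{\bm y})$ is a positive multiple of a reproducing kernel. Hence $P(\ip{\bm x}{\bm y})$ is positive semidefinite, and the same lemma shows that its mean is $P(d)/N$. Define
\[
K(\emptyset,\emptyset)=N,\qquad K(\emptyset,\{\bm x\})=-1,\qquad K(\{\bm x\},\{\bm y\})=P(\ip{\bm x}{\bm y})/P(d),
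\]
and let $K$ vanish if either argument has two or more points. This kernel is positive semidefinite and satisfies \eqref{eq:las}. So $\las_\ell(n,D_t)\le N$.

For the lower bound, let $f=\sum_{j\le\ell}f_j$ with each $f_j$ primitive. Symmetrizing the $f_j$ preserves primitivity and does not change $[f,f]$. For symmetric $f_j$, Lemma~\ref{lem:decay} gives
\[
[f,f]=\sum_j j!\,\|f_j\|^2+o(1)\sum_j\|f_j\|^2\ge0
\]
when $n$ is large. By Lemma~\ref{lem:dense}, the form is positive semidefinite on all of $\mathcal H$.

Let $\lambda$ be the image of $\sum_{j\le2\ell}\rho_j/j!$ in $\mathcal I_{2\ell}$. Let $K$ be feasible, and write $\widehat K(S)$ for the left side of \eqref{eq:las}, including $S=\emptyset$. By Mercer's theorem, $K$ is a uniformly convergent sum of kernels $h(J)h(J')$. For each such kernel, $\int\widehat K\,d\lambda=[f,f]$, where $f_j=h/j!$ on $j$-tuples. Since $\lambda$ is positive and $\rho_1$ has mass $N$, it follows that
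\[
0\le\int\widehat K\,d\lambda\le K(\emptyset,\emptyset)-N.
\]
This proves the theorem for $t=5,7$.

For $t=4$, keep $e=2$ and work in dimension $n-1$. There $D_4=\{1/(1\pm d)\}$ and $N_4=N-1$. The upper bound follows as before from the polynomial $(1/d+(d-1/d)z)^2-1$. It vanishes on $D_4$, has positive Gegenbauer coefficients, and its value at $1$ is $N-1$ times its mean on $\Sp^{n-2}$.

For the lower bound, use the construction at level $\ell+1$. Identify $\bm x_0^\perp$ with $\R^{n-1}$, measurably in $\bm x_0$. Send $(\bm x_0,\dots,\bm x_j)$ to the normalized projections of the vectors $\ip{\bm x_i}{\bm x_0}\bm x_i$ to $\bm x_0^\perp$, for $1\le i\le j$. Let $\rho'_j$ be the image of $\rho_{j+1}/N$. It is supported on $D_4$-codes, and $\rho'_0$ and $\rho_1'$ have masses $1$ and $N-1$. The conditional law of the image does not depend on $\bm x_0$.

Pull functions back under this map and multiply them by the indicator of $\bm x_0\in C$, where the cap $C$ is too small to contain two points of a code. In \eqref{eq:form}, only the matchings that identify the two copies of $\bm x_0$ survive. Their sum is a positive multiple of the form defined by the $\rho'_j$. That form is therefore positive semidefinite, and the preceding argument gives $\las_\ell(n-1,D_4)\ge N-1$.
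\end{proof}

\section{Proof of Theorem~\ref{thm:second}}\label{sec:second}
The equations express every count in terms of the counts of graphs of minimum degree at least $5$. We prove that the coefficients are integers by testing these expressions on signed designs.

\subsection{A signed design}
Put $e=2$, $d=2m+1$, $n=d^2-2$, and $M=m(m+1)$. Consider a nondegenerate real quadratic space of dimension $n$ and a vector $\bm x_0$ with $\ip{\bm x_0}{\bm x_0}=d$. For linear forms $l_i=\ip{\bm x}{\bm\alpha_i}$, write $u_i=\ip{\bm x_0}{\bm\alpha_i}$ and $t_{ij}=\ip{\bm\alpha_i}{\bm\alpha_j}$. Define a functional $\mathcal L$ on polynomials of degree at most $4$ by
\begin{equation}\label{eq:L}
\begin{gathered}
\mathcal L1=N-1,\qquad \mathcal Ll_1=(2M-1)du_1,\qquad \mathcal L(l_1l_2)=2Mdt_{12}-u_1u_2,\\
\mathcal L(l_1l_2l_3)=2M(u_1t_{23}+u_2t_{13}+u_3t_{12})-du_1u_2u_3,\\
\mathcal L(l_1l_2l_3l_4)=2M(t_{12}t_{34}+t_{13}t_{24}+t_{14}t_{23})-u_1u_2u_3u_4.
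\end{gathered}
\end{equation}
Using $d^2=4M+1$, one sees that $\mathcal L$ kills the multiples of $\ip{\bm x}{\bm x_0}-1$. We regard it as a functional on polynomials on the hyperplane $\ip{\bm x}{\bm x_0}=1$.

In the Euclidean case, \eqref{eq:wick} gives $\mathcal Lf=N\int_{\Sp}f-f(\bm x_0)$ for even $f$. So $\mathcal L$ is summation over $Y$ when the design exists. Whether or not it exists, homogenizing $f$ and applying Lemma~\ref{lem:rep} gives
\begin{equation}\label{eq:Lrep}
\mathcal L\bigl((\ip{\bm x}{\bm x}-d)f\bigr)=0,\qquad
\mathcal L\bigl(Q(\ip{\bm x}{\bm y})f\bigr)=Q(d)f(\bm y)
\end{equation}
for $\deg f\le2$ and $\bm y\in\Sp$ in the hyperplane.

Let $\Gamma$ be the even lattice that is the orthogonal sum of $\Z\bm r$, with $\ip{\bm r}{\bm r}=2(-1)^m$, and $(n-1)/2$ hyperbolic planes. Let $\bm p,\bm q$ be the standard isotropic basis of the first plane, and put
\[
\bm\xi=\frac{\bm r}2+\bm p+\frac{d-(-1)^m}4\bm q,\qquad \bm x_0=\sqrt2\,\bm\xi,\qquad
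Z=\{\sqrt2(\bm\xi+\bm z):\bm z\in\Gamma,\ \ip{\bm z}{\bm\xi}=-m\}.
\]
Then $\ip{\bm x_0}{\bm x_0}=d$, we have $\Gamma^*=\Gamma+\Z\bm\xi$, and $Z$ is an affine lattice in the hyperplane. It contains the point with $\bm z=-m\bm q$.

\begin{lemma}\label{lem:signed}
There is a finitely supported $w:Z\to\Z$ such that $\sum_{\bm x}w(\bm x)f(\bm x)=\mathcal Lf$ for all $f$ of degree at most $4$.
\end{lemma}
\begin{proof}
By Newton interpolation, it suffices to show that $\mathcal L$ is integral on integer-valued polynomials. Since $\Gamma^*=\Gamma+\Z\bm\xi$, the lattice $Z$ has integer coordinates $l_i$ with $\bm\alpha_i\in\Gamma/\sqrt2$. For these, $u_i$, $t_{ii}$, and $2t_{ij}$ are integers. Let $\mathcal L'$ be $\mathcal L$ plus evaluation at $l_i=u_i$. It is enough to check $\mathcal L'$ on the products of degree at most $4$ of the functions $l_i$, $\binom{l_i}2$, $\binom{l_i+1}3$, and $\binom{l_i+1}4$.

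The number $M$ is even, $d$ is odd, and $6\mid Md$. By \eqref{eq:L}, $\mathcal L'$ is even on every nonconstant monomial. This handles the products with denominator at most $2$. For the others, put $b=2t_{12}$. Then
\begin{align*}
\mathcal L'\bigl((l_1^2-l_1)(l_2^2-l_2)\bigr)&\equiv Mb(b+d)+2mu_1u_2(u_1+u_2)\equiv0\pmod4,\\
\mathcal L'(l_1^3-l_1)&=6Mu_1t_{11}-2m(u_1^3-u_1)-2Mdu_1\equiv0\pmod{12},\\
\mathcal L'\bigl((l_1^3-l_1)l_2\bigr)&=Mb(3t_{11}-d)\equiv0\pmod6,\\
\mathcal L'(l_1^4-l_1^2)&=2Mt_{11}(3t_{11}-d)\equiv0\pmod{24}.
\end{align*}
Since $24\binom{l+1}4=(l^4-l^2)-2(l^3-l)$, these congruences cover all remaining cases.
\end{proof}

\subsection{Integral elimination}
For vectors $\bm x_v$ in the hyperplane, use the variables
\[
A_{uv}=\frac{1-\ip{\bm x_u}{\bm x_v}}2\quad(u\ne v),\qquad A_{vv}=\frac{\ip{\bm x_v}{\bm x_v}-d}4.
\]
On $Z$ they are the integers $m-\ip{\bm z_u}{\bm z_v}$ and $\frac12\ip{\bm z_v}{\bm z_v}-m$. For a polynomial $P$ in these variables of degree at most $4$ in $v$, put
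\[
\mathcal E_vP=\mathcal L_vP-\sum_{u\ne v}P|_{\bm x_v=\bm x_u},
\]
where $\mathcal L_v$ acts on $\bm x_v$. This is a polynomial in the remaining variables. It is obtained by contracting tensors, so it does not depend on the signature of the space. The number $\lambda_m(H,S)$ in \eqref{eq:count} is the value of $\mathcal E_v\prod_{u\in S}A_{uv}$ at the adjacency matrix of $H$.

A \emph{solution} is a family of linear functionals $\nu_V$ on these polynomials, invariant under relabeling, such that $\nu_V(P)=\nu_{V-v}(\mathcal E_vP)$ whenever $P$ has degree at most $4$ in $v$. Multigraphs may now have loops and arbitrary multiplicities. A loop adds $2$ to the degree, and $\Aut F$ is the group of vertex permutations preserving $F$. Put
\[
b_F=\prod_{u\le v}\binom{A_{uv}}{F_{uv}},\qquad \nu[F]=\frac{\nu_V(b_F)}{|\Aut F|}.
\]
Call $F$ \emph{free} if every vertex has degree at least $5$. This includes the multigraph with no vertices. Eliminating vertices of degree at most $4$ in some fixed order gives formulas
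\begin{equation}\label{eq:gamma}
\nu[F]=\sum_{G\text{ free}}\gamma_{F,G}\,\nu[G],
\end{equation}
valid for every solution. The sum is over isomorphism classes, and each $G$ that occurs has no more vertices and no more edges than $F$.

\begin{lemma}\label{lem:integral}
If $m$ is large and $F$ is a simple graph with at most $k$ vertices, then all $\gamma_{F,G}$ are integers.
\end{lemma}
\begin{proof}
Let $w$ be any function as in Lemma~\ref{lem:signed}. Give a tuple in $Z^V$ that contains each point $\bm x$ exactly $j(\bm x)$ times the weight $\prod_{\bm x}j(\bm x)!\binom{w(\bm x)}{j(\bm x)}$. Appending $\bm x$ multiplies this weight by $w(\bm x)-j(\bm x)$. Hence summation with these weights is a solution $\nu^w$. The stabilizer of a tuple in any permutation group of $V$ has order dividing $\prod j(\bm x)!$. Summing over orbits shows that $\nu^w[G']\in\Z$ for every multigraph $G'$.

Fix a free $G$ occurring in \eqref{eq:gamma}, with vertex set $W$. Every even symmetric matrix of order $|W|$ is a Gram matrix in $|W|$ hyperbolic planes. So there are points of $Z$, with parameters $\bm z_v$ for $v\in W$, at which all $A_{uv}$ and $A_{vv}$ vanish, and which use only $|W|+1$ of the planes.

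For large $m$, we can assign one further plane to each edge of $G$, counted with multiplicity. Assign its two isotropic generators to the two ends of the edge. Choose their signs so that adding both to the corresponding $\bm z_u,\bm z_v$ increases $A_{uv}$ by $1$; this includes the case $u=v$. Let $\eta_v:Z\to\Z$ represent the iterated finite difference at $\bm z_v$ along all the generators assigned to $v$. There are at least five of them, so $\eta_v$ kills polynomials of degree at most $4$. Thus
\[
\nu^G=\sum_{T\subseteq W}(-1)^{|W|-|T|}\,\nu^{\,w+\sum_{v\in T}\eta_v}
\]
is a solution with $\nu^G[G']\in\Z$ for all $G'$.

If $G'$ has $j$ vertices, then $\nu^w(b_{G'})$ is a polynomial in $w$ of degree at most $j$, whose part of degree $j$ is $\sum b_{G'}\prod_vw(\bm x_v)$. Hence $\nu^G[G']=0$ for $j<|W|$. For $j=|W|$, the number $\nu^G(b_{G'})$ is the sum, over all bijections between the vertex sets, of $\bigotimes_v\eta_v$ applied to $b_{G'}$. This functional takes the $G_{uv}$-th difference at $0$ in each variable $A_{uv}$. It gives $1$ if the bijection is an isomorphism and $0$ otherwise. Applying \eqref{eq:gamma} to $\nu^G$, we obtain
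\[
\nu^G[F]=\gamma_{F,G}+\sum_{|V(G')|>|W|}\gamma_{F,G'}\,\nu^G[G'].
\]
The lemma follows by downward induction on $|W|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
We construct a solution with $\nu_\emptyset=1$ in which each $\nu_V$ is a signed measure on adjacency matrices of simple graphs. Then $\nu[G]=0$ whenever $G$ has a loop or a multiple edge. The proof of Lemma~\ref{lem:consistent} applies with $\mathcal E_v$ in place of $E_v$ and without the parity conditions. The first identity of \eqref{eq:Lrep} handles the additional relations $A_{vv}=0$, and the second replaces Lemma~\ref{lem:rep}. Consequently, the values $\nu[G]$ for free simple graphs $G$ with at least one vertex can be chosen arbitrarily.

For a simple graph $G$ we have $\chi_G=\prod_{uv\in G}(1-2A_{uv})$. Thus $\nu_V(\chi_G)$ equals $(-2)^{|G|}|\Aut G|\,\nu[G]$ plus terms from proper spanning subgraphs. Proceeding by the number of vertices and then the number of edges, choose each free value $\nu[G]$ to be an integer for which $\nu_V(\chi_G)=O(1)$. By Lemma~\ref{lem:integral}, $\nu[F]$ is then an integer for every simple $F$ with at most $k$ vertices.

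Define $i(H)$ as the mass of the adjacency matrix of $H$, divided by $|\Aut H|$. These numbers satisfy \eqref{eq:count}. The $\nu[F]$ are obtained from them by the unitriangular integer matrix that converts counts of induced subgraphs to counts of subgraphs. Hence every $i(H)$ is an integer.

It remains to prove positivity. We have $\nu_V(1)=(N-1)\cdots(N-|V|)$, and we claim that $\nu_V(\chi_F)=o(N^{|V|})$ whenever $|F|>0$. For free $F$, this holds by construction. Otherwise use induction on $|V|$. If $v$ is isolated, then $\mathcal E_v\chi_F=(N-|V|)\chi_F$. If $v$ has degree between $1$ and $4$, then \eqref{eq:L} gives $\mathcal E_v\chi_F=O(d^3)=o(N)$ on adjacency matrices. This proves the claim. By Fourier inversion, each adjacency matrix on $j$ vertices has mass $(1+o(1))2^{-\binom j2}N^j$, which is positive for large $m$.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:stiefel}}\label{app}
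Write $n'=\dim U$. Let $\mathcal P_j\subset L^2(\mathrm{St}_r)$ consist of the polynomial functions of degree at most $j$ that are orthogonal to those of lower degree. Define $\mathcal P_j'$ in the same way for $r'$. The irreducible constituents of $\mathcal P_j$ under $O(U)$ are indexed by the partitions of $j$ with at most $r$ parts; see \cite{Gelbart,Weyl}. By Schur's lemma, $T_{\bm\zeta}(\mathcal P_i,\mathcal P'_j)=0$ for $i\ne j$.

(i) By the first fundamental theorem for the orthogonal group, the mean of a tensor product of $i$ frame vectors is a linear combination of pairing tensors. Each coefficient is the mean of a product of $i$ coordinates of unit vectors, and so is $O(n^{-i/2})$. Pairings within a traceless tensor contribute nothing. It follows that the entries of $\bm e_a^\circ$ lie in $\mathcal P_j$, and that $\int\ip{\bm t}{\bm e_a}^2=O(n^{-j})\|\bm t\|^2$ for traceless $\bm t$. Take $\bm t=M_a(u)$ and apply the Cauchy--Schwarz inequality to $\|\bm t\|^2=\int u\ip{\bm t}{\bm e_a}$. This proves (i).

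(ii) First fix $j$, and let $u\in\mathcal P_j$ and $u'\in\mathcal P'_j$. Take independent uniform frames and put $\bm W=\bm E^{\mathsf T}\bm E'$. Then $T_{\bm W}(u,u')$ is the conditional expectation of $uu'$ given $\bm W$. By the first fundamental theorem, it is a polynomial in $\bm W$ of degree at most $j$. It is orthogonal to the monomials of degree less than $j$. Its inner product with $\prod_{i=1}^j(dW_{a_ib_i})$ is $d^j\ip{M_a(u)}{M_b(u')}$, because $\bm e_a-\bm e^\circ_a$ has degree less than $j$ on $\mathrm{St}_r$.

The moments of $d\bm W$ converge to those of a matrix of independent Gaussians of variance $\beta$. Hence the Gram matrix of the monomials of degree at most $j$ in $d\bm W$ has bounded inverse. Solving for the coefficients of the polynomial gives the $j$-th term of (ii).

It remains to bound the large degrees uniformly. Let $T:L^2(\mathrm{St}_{r'})\to L^2(\mathrm{St}_r)$ be the operator of $T_{\bm\zeta}$. We claim that $TT^*$ has bounded Hilbert--Schmidt norm. For two independent $r$-frames in dimension $\nu$, the matrix of mutual inner products has density
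\[
p_\nu(\bm Z)=\gamma_\nu\det(\bm I-\bm Z^{\mathsf T}\bm Z)^{(\nu-2r-1)/2}
\]
on the contractions, where $\gamma_\nu\sim(\nu/2\pi)^{r^2/2}$; see \cite[Chapter~7]{Eaton}.

The operator $TT^*$ couples the frames $\bm E_i=\bm E'\bm\zeta^{\mathsf T}+\bm Y_i\bm S$, for $i=1,2$. Here $\bm S=(\bm I-\bm\zeta\bm\zeta^{\mathsf T})^{1/2}$, and $\bm Y_1,\bm Y_2$ are independent uniform frames in $U$ orthogonal to $\bm E'$. Put $\bm Z=\bm Y_1^{\mathsf T}\bm Y_2$ and
\[
\bm X=\bm E_1^{\mathsf T}\bm E_2=\bm\zeta\bm\zeta^{\mathsf T}+\bm S\bm Z\bm S.
\]
The density of $\bm X$ is $p(\bm X)=(\det\bm S)^{-2r}p_{n'-r'}(\bm Z)$, and the kernel of $TT^*$ is $p/p_{n'}$. Orthogonal projection does not increase a Gram determinant, so
\[
\det(\bm I-\bm X^{\mathsf T}\bm X)\ge(\det\bm S)^4\det(\bm I-\bm Z^{\mathsf T}\bm Z).
\]
Since $\det\bm S=1-O(1/n)$, we obtain
\[
\|TT^*\|_{\rm HS}^2=\int\frac{p^2}{p_{n'}}\le(\det\bm S)^{-2n'}\frac{\gamma_{n'-r'}^2}{\gamma_{n'}\gamma_{n'-2r'}}=O(1).
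\]

Take $J=2L$, and let $j>J$. Choose $i\in\{J,J+1\}$ with $i\equiv j\pmod2$. The dominant weight $(1^i,0,\dots,0)$ lies below the highest weight of every constituent of $\mathcal P_j$. Its Weyl orbit shows that each constituent has dimension at least $\binom{\lfloor n'/2\rfloor}i$. Every eigenvalue of $TT^*$ on $\mathcal P_j$ has at least this multiplicity. Therefore $\|T|_{\mathcal P_j'}\|^4=O(n^{-J})=O(d^{-4L})$, uniformly for $j>J$. This proves (ii). \qed

\end{document}
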